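\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\md}{\operatorname{\mathsf{mod}}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\rad}{\operatorname{\mathsf{rad}}}
\newcommand{\Spec}{\operatorname{\mathsf{Spec}}}
\newcommand{\len}{\operatorname{\mathsf{length}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

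\title{The embedding order on tame algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we study the order on tame algebras given by representation embeddings. For a large class of gentle and Brauer graph algebras, we show that an embedding exists if and only if there is a suitable morphism between the quivers which record their tiles. We deduce that every countable partial order occurs among tame algebras, and that every special biserial algebra embeds in one algebra of dimension five. Over an uncountable field, we prove that there is no greatest tame algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Representation embeddings are the standard means of comparing classification problems for finite dimensional algebras over an algebraically closed field $\kk$. A {\it representation embedding} is an exact $\kk$-linear functor $\md A\to\md B$ which preserves indecomposability and reflects isomorphism classes. We write $A\leq B$ if one exists. Such functors underlie the tame--wild dichotomy~\cite{Dr}, give a precise form to the second Brauer--Thrall conjecture~\cite{Bo}, and control model-theoretic invariants of module categories~\cite{GrP}.

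Algebras with $A\leq B\leq A$ are {\it embedding equivalent}. The equivalence classes form a partially ordered set, which was studied by Bongartz~\cite[Section 6]{Bo}. Its two ends are understood: embedding equivalent representation-finite algebras are Morita equivalent, and the wild algebras form a single greatest class. Bongartz also found the minimal representation-infinite classes, and noted that the subdivision of tame algebras by growth is respected. Gregory and Prest~\cite{GrP} showed that Krull--Gabriel dimension is monotone, and obtained a strictly increasing chain of domestic string algebras. Neither invariant distinguishes between non-domestic string algebras. To the best of our knowledge, it has remained open how complicated the tame part of the order is, and whether there is a hardest tame problem.

In this article, we answer these two questions, the second over uncountable fields. We encode a special biserial algebra by its {\it tile quiver}, a disjoint union of oriented paths and cycles, and we determine the order completely on the class of {\it recurrent} algebras. This class contains the connected non-hereditary gentle algebras with a band through all their arrows. It also contains the Brauer graph algebras in which valency times multiplicity is at least three at every vertex. In the first of our two main results, admissibility is a parity condition (Definition~\ref{def:recurrent}).

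\begin{thm}[Theorem~\ref{thm:main}]\label{thmA}
Let $A$ and $B$ be recurrent algebras, with tile quivers $\Gamma$ and $\Gamma'$. The following are equivalent.
\begin{enumerate}
\item There is a representation embedding $\md A\to\md B$.
\item There is an admissible morphism of quivers $\Gamma\to\Gamma'$.
\end{enumerate}
Moreover, (2) implies (1) for every special biserial algebra $A$.
\end{thm}

\begin{thm}[Corollaries~\ref{cor:poset} and~\ref{cor:top}, and Theorem~\ref{thm:notop}]\label{thmB}
The embedding order on tame algebras has the following properties.
\begin{enumerate}
\item Every countable partially ordered set is isomorphic to a set of gentle algebras, ordered by $\leq$.
\item Every special biserial algebra embeds in $U=\kk\langle x,y\rangle/(x^2,y^2,xyx,yxy)$. In characteristic two, the group algebras of the dihedral $2$-groups of order at least eight are all embedding equivalent to $U$.
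\item If $\kk$ is uncountable, then for every tame algebra $B$ there is a tame algebra $A$ with $A\not\leq B$.
\end{enumerate}
\end{thm}

For Brauer graph algebras as above, Theorem~\ref{thmA} says that only the perimeters of the faces and bipartiteness matter (Corollary~\ref{cor:brauer}). It does not cover domestic algebras, and we do not know whether Theorem~\ref{thmB}(3) holds for countable fields.

We use a combinatorial form of the surface model of~\cite{BCS}, in which strings are arcs ending in tiles and bands are closed curves. The embeddings are built from extensions, as in~\cite[Section 3.3]{Bo}: each simple module is replaced by a long arc. The main difficulty is the converse, since an arbitrary embedding need not come from a map of surfaces, and might send arcs to closed curves. We control this by a parity argument on one-parameter families. For Theorem~\ref{thmB}(1), we also use that unions of oriented cycles are universal for the homomorphism order~\cite{FHLN}.

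Section~\ref{sec:background} collects the background on strings and bands. Section~\ref{sec:construction} constructs embeddings from morphisms of tile quivers, and Section~\ref{sec:converse} extracts a morphism from an embedding. The consequences for the order are derived in Section~\ref{sec:order}, which ends with examples.

\section{Special biserial algebras: tiles, strings and bands}\label{sec:background}

In this section, we fix notation and recall the classification of modules from~\cite{BR}. Modules are identified with representations, and paths are composed from left to right. An arrow $\alpha$ has source $s(\alpha)$ and target $t(\alpha)$.

\begin{definition}
A {\it tile quiver} is a finite quiver $\Gamma$ in which every vertex has at most one incoming and at most one outgoing arrow, together with a fixed point free involution $x\mapsto\bar x$ of its vertex set $\Gamma_0$. The vertices of $\Gamma$ are called {\it sides}, and its connected components are called {\it tiles}.

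Let $Q_\Gamma$ be the quiver obtained by identifying each $x$ with $\bar x$. We define $\Lambda_\Gamma$ to be the quotient of $\kk Q_\Gamma$ by the ideal generated by the paths of length two in $\Gamma$.
\end{definition}

Let $\mm$ be the ideal of $\Lambda_\Gamma$ generated by the arrows. We write $\md\Lambda_\Gamma$ for the category of finite dimensional modules annihilated by a power of $\mm$, and we use the symbol $\leq$ for these categories too. Note that $\Lambda_\Gamma/J\leq\Lambda_\Gamma$ for every ideal $J$ containing a power of $\mm$.

Every special biserial algebra is Morita equivalent to such a quotient $\Lambda_\Gamma/J$. Indeed, one gives each vertex two sides, and distributes the arrows so that two arrows with non-zero product meet at opposite sides (cf.~\cite[p.~158]{BR}). The gentle algebras are the finite dimensional algebras $\Lambda_\Gamma$.

\begin{remark}
In the model of~\cite{BCS}, the vertices of $Q_\Gamma$ are arcs cutting a surface into tiles, and $x,\bar x$ are the two sides of an arc. A component of $\Gamma$ is a maximal chain of consecutive arcs in the boundary of a tile. The components are also the forbidden threads and the cycles with full relations of~\cite{AG}.
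\end{remark}

The {\it walk quiver} $W_\Gamma$ has vertex set $\Gamma_0$. For each arrow $\alpha\colon x\to y$ of $\Gamma$, it has a {\it direct letter} $\alpha\colon\bar x\to y$ and an {\it inverse letter} $\alpha^{-1}\colon\bar y\to x$. A letter is determined by its source and its {\it type}, direct or inverse.

A {\it string} is a path in $W_\Gamma$, possibly trivial. If $w$ is a string from $x$ to $y$, then $w^{-1}$ is a string from $\bar y$ to $\bar x$. A {\it band} is a closed path which has letters of both types and is not a proper power. Two bands are {\it equivalent} if they differ by rotation and inversion. No non-trivial closed path is a rotation of its inverse, since the resulting reflection would fix a vertex or a letter.

The {\it string module} $M(w)$ has one basis vector for each vertex along $w$, and each letter of $w$ maps one adjacent basis vector to the other, in the direction of its arrow. For a band $b$ and a module $V$ over $\kk[T^{\pm1}]$, the {\it band module} $M(b,V)$ has a copy of $V$ at each vertex along $b$. One letter acts by $T$ if it is direct, or by $T^{-1}$ if it is inverse, and the others act by the identity. Up to isomorphism, the choice of this letter is irrelevant, and inverting $b$ exchanges $T$ and $T^{-1}$.

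\begin{theorem}\label{thm:BR}\cite[Section 3]{BR}, \cite{CB2}
The following hold over any field.
\begin{enumerate}
\item The indecomposable objects of $\md\Lambda_\Gamma$ are the modules $M(w)$, and the modules $M(b,V)$ with $V$ finite dimensional and indecomposable. We have $M(w)\simeq M(w')$ if and only if $w'=w^{\pm1}$.
\item For each band $b$ there is an additive functor $\Phi_b$ from $\md\Lambda_\Gamma$ to $\kk[T^{\pm1}]$-modules with $\Phi_b\circ M(b,-)\simeq\mathrm{id}$. It vanishes on string modules, and on band modules whose band is not equivalent to $b$.
\end{enumerate}
\end{theorem}

\begin{definition}\label{def:recurrent}
Let $\Gamma$ and $\Gamma'$ be tile quivers.
\begin{enumerate}
\item $\Gamma$ is {\it recurrent} if $Q_\Gamma$ is connected, $\Gamma$ has a path of length two, and some closed path of $W_\Gamma$ contains $\alpha$ or $\alpha^{-1}$ for every arrow $\alpha$.
\item An {\it orientation} of $\Gamma$ is a map $\epsilon\colon\Gamma_0\to\{\pm1\}$ such that $\epsilon(\bar x)=-\epsilon(x)$ for all sides $x$, and $\epsilon(t(\alpha))=-\epsilon(s(\alpha))$ for all arrows $\alpha$.
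\item A morphism of quivers $\phi\colon\Gamma\to\Gamma'$ is {\it admissible} if $\epsilon\circ\phi$ is an orientation of $\Gamma$ for every orientation $\epsilon$ of $\Gamma'$.
\end{enumerate}
\end{definition}

We do not ask $\phi$ to commute with the involutions. If $\Gamma'$ has no orientation, for instance if it has a cycle of odd length, then every morphism is admissible.

If $\Gamma$ is a union of cycles and $Q_\Gamma$ is connected, then $\Gamma$ is recurrent. Indeed, every vertex of $W_\Gamma$ then has two incoming and two outgoing letters, so each component has an Eulerian circuit. These four letters involve all the arrows at the corresponding vertex of $Q_\Gamma$, so the circuit involves every arrow.

A {\it return} at a vertex $o$ of $W_\Gamma$ is a non-trivial closed path at $o$ which does not visit $o$ in between.

\begin{lemma}\label{lem:recurrent}
Let $\Gamma$ be recurrent.
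\begin{enumerate}
\item If $\Gamma$ has no orientation, then $W_\Gamma$ is strongly connected. If $\epsilon$ is an orientation, then the two fibres of $\epsilon$ are the strongly connected components.
\item In each strongly connected component there is a vertex $o$ with two returns $p$ and $q$, starting with a direct and an inverse letter respectively.
\item There is a band which contains $\alpha$ or $\alpha^{-1}$ for every arrow $\alpha$, and which has at least two letters of each type.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z$ be a closed path as in the definition. Together, $z$ and $z^{-1}$ cover all the letters and vertices of $W_\Gamma$. Let $C$ and $\bar C$ be the strongly connected components containing them. An orientation is the same as a sign function which is constant along letters and satisfies $\epsilon(\bar x)=-\epsilon(x)$. So one exists exactly when $C\neq\bar C$, and (1) follows.

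If $t(\alpha)=s(\beta)=x$, then both $\beta$ and $\alpha^{-1}$ start at $\bar x$. Hence one of $C,\bar C$ has more letters than vertices, and by symmetry both do. Each of them thus has a vertex with two outgoing letters, which we complete to returns. This proves (2).

For (3), take $o$ in $C$, rotate $z$ to start at $o$ or at least insert a detour through $o$, and consider $zq^2p^n$ with $n$ large. As a cyclic word in the returns at $o$, it has a unique longest run of $p$'s. So it is not a proper power.
\end{proof}

\section{Morphisms of tile quivers as representation embeddings}\label{sec:construction}

Throughout this section, $\phi\colon\Gamma\to\Gamma'$ is a morphism of quivers. We put $\phi(\alpha^{-1})=\phi(\alpha)^{-1}$.

\begin{definition}
A {\it code} for $\phi$ is a family $(X_x)_{x\in\Gamma_0}$ of strings of $\Gamma'$, called {\it blocks}, such that $X_x$ runs from $\phi(x)$ to $\overline{\phi(\bar x)}$ and $X_{\bar x}=X_x^{-1}$. For a path $w=l_1\cdots l_n$ in $W_\Gamma$ with vertices $x_0,\ldots,x_n$, we obtain a path
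\[
w^\phi=X_{x_0}\,\phi(l_1)\,X_{x_1}\cdots\phi(l_n)\,X_{x_n}
\]
in $W_{\Gamma'}$. We define $w^\phi$ in the same way for two-sided infinite paths, and for bands, where the last block is omitted.

The code is {\it readable} if, for finite and for two-sided infinite $w$, the path $w^\phi$ determines the positions of its blocks and their indices $x_i$.
\end{definition}

\begin{lemma}\label{lem:code}
A readable code gives a representation embedding $F\colon\md\Lambda_\Gamma\to\md\Lambda_{\Gamma'}$ with $FM(w)\simeq M(w^\phi)$ and $FM(b,V)\simeq M(b^\phi,V)$.
\end{lemma}
\begin{proof}
Identify $M(X_x)$ with $M(X_{\bar x})$, and let $z_x$ be the basis vector at the start of $X_x$. Thus $z_{\bar x}$ is the one at its end. For $M\in\md\Lambda_\Gamma$, consider the representation
\[
\bigoplus_{\{x,\bar x\}}M_x\otimes_\kk M(X_x)
\]
of $Q_{\Gamma'}$. For every arrow $\alpha\colon x\to y$ of $\Gamma$, add to the action of $\phi(\alpha)$ the map which sends $m\otimes z_x$ to $M_\alpha(m)\otimes z_y$, and which vanishes on the other basis vectors of the blocks. Call the result $FM$.

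This defines an exact $\kk$-linear functor to representations of $Q_{\Gamma'}$, and the two formulae follow by comparing bases. By Theorem~\ref{thm:BR}(1), $F$ therefore takes values in $\md\Lambda_{\Gamma'}$.

Since a letter is determined by its source and type, readability implies that $w^\phi$ determines $w$. Applying this to periodic paths, we see that $b^\phi$ is not a proper power, and that it determines $b$ up to rotation. Moreover, $w\mapsto w^\phi$ commutes with inversion. By Theorem~\ref{thm:BR}, $F$ sends non-isomorphic indecomposables to non-isomorphic indecomposables.
\end{proof}

\begin{proposition}\label{prop:sufficient}
If $\Gamma'$ is recurrent and $\phi$ is admissible, then $\Lambda_\Gamma\leq\Lambda_{\Gamma'}$.
\end{proposition}
\begin{proof}
Fix a strongly connected component $C$ of $W_{\Gamma'}$, and $o,p,q$ in $C$ as in Lemma~\ref{lem:recurrent}(2). By admissibility and Lemma~\ref{lem:recurrent}(1), each pair $\{x,\bar x\}$ has a member $x$ such that $\phi(x)$ and $\overline{\phi(\bar x)}$ both lie in $C$. Choose paths $u_x$ from $\phi(x)$ to $o$, and $v_x$ from $o$ to $\overline{\phi(\bar x)}$. Put
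\[
X_x=u_x\,q\,p^{n_x}\,q\,v_x\qquad\text{and}\qquad X_{\bar x}=X_x^{-1}.
\]
We call $p^{n_x}$ and $p^{-n_x}$ the {\it cores} of these blocks. In any $w^\phi$, the pieces left after deleting the cores have length at most some constant $d$, independent of the exponents. Choose the $n_x$ pairwise distinct and at least $d+2$.

Consider an occurrence of $qp^{n_x}q$ in $w^\phi$. Its middle part $p^{n_x}$ has length at least $d+2|p|$, so it shares $|p|$ consecutive letters with some core. These letters form a rotation of $p$, which is not a rotation of $p^{-1}$. Hence the core is of the form $p^{n_y}$.

Now cut $w^\phi$ at all its visits to $o$. The core and the middle part are both maximal runs of returns equal to $p$, and they have a letter in common. They therefore coincide, and $y=x$. Thus the occurrences of $qp^{n_x}q$ mark exactly the blocks $X_x$. Passing to $(w^\phi)^{-1}$, we find the blocks $X_{\bar x}$ in the same way. So the code is readable.
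\end{proof}

The next result allows us to ignore long relations.

\begin{proposition}\label{prop:cube}
If $\Gamma$ is a union of cycles, then $\Lambda_\Gamma\leq\Lambda_\Gamma/\mm^3$.
\end{proposition}
\begin{proof}
Every vertex of $W_\Gamma$ is the source and the target of exactly one letter of each type. So following a direct letter and then an inverse letter is a permutation of $\Gamma_0$. Let $n$ be its order, and let $X_x$ be the path of length $2n$ from $x$ whose letters are alternately direct and inverse, starting with a direct one. It ends at $x$, and $X_x^{-1}=X_{\bar x}$. This is a code for $\phi=\mathrm{id}$.

In $w^\phi$, a letter inserted between two blocks has exactly one neighbour of its own type. This neighbour follows it if it is direct, and precedes it if it is inverse. No other adjacent letters have the same type. So the inserted letters can be recognised, and each block is determined by its source. Thus the code is readable. Since no three consecutive letters of $w^\phi$ have the same type, $\mm^3$ annihilates the image of the functor in Lemma~\ref{lem:code}.
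\end{proof}

\section{The tile quiver as an invariant of representation embeddings}\label{sec:converse}

We now prove the converse of Proposition~\ref{prop:sufficient} for recurrent $\Gamma$. In this section, $\Gamma'$ is an arbitrary tile quiver. For a side $r$ of $\Gamma'$, we write $r^+$ for the target of the arrow starting at $r$, if there is one.

\subsection{The ends of a module}

A module over a gentle algebra gives a complex along each tile (see e.g.~\cite{GLS}). For any $\Lambda_{\Gamma'}$-module $N$, the sum of the arrows of $\Gamma'$ is a differential on $\bigoplus_{r\in\Gamma'_0}N_r$, where $N_r=N_{\bar r}$ is the space at the vertex $\{r,\bar r\}$. We denote its homology by $H(N)=\bigoplus_rH_r(N)$.

A short exact sequence of modules induces an exact triangle in homology. The connecting map sends $H_r$ to $H_{r^+}$, and it vanishes on $H_r$ if $r^+$ is not defined.

\begin{lemma}\label{lem:ends}
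The space $H(N)$ is zero for a band module, and has dimension two for a string module. For every $N\in\md\Lambda_{\Gamma'}$, its dimension is even, and $\sum_r\epsilon(r)\dim H_r(N)=0$ for every orientation $\epsilon$.
\end{lemma}
\begin{proof}
Each vertex along a string or band contributes to the complex twice, once for each side. Each letter cancels two of these contributions. What remains is the two ends of a string. The last two claims are true for the complex itself, because $N_r=N_{\bar r}$, and so they are true for its homology.
\end{proof}

\subsection{Families and branched points}

Let $K=\kk(\lambda)$. For $a\in\PP^1(\kk)$, we denote by $R_a\subset K$ the local ring at $a$, by $\nu_a$ its valuation, and by $\pi$ a uniformiser. The following notions make sense for any quiver with relations.

\begin{definition}
A {\it family} is a nilpotent representation $\cM$ by free modules of finite rank over a ring $O=\kk[\lambda,1/g]$, such that:
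\begin{itemize}
\item $\cM/(\lambda-a)^n\cM$ is indecomposable for all $a\in\kk$ with $g(a)\neq0$ and all $n\geq1$;
\item the fibres $\cM/(\lambda-a)\cM$ at these points are pairwise non-isomorphic.
\end{itemize}
A {\it lattice at $a\in\PP^1(\kk)$} is a subrepresentation of $\cM\otimes_OK$ by finitely generated $R_a$-modules which spans it over $K$.

The point $a$ is {\it branched} if there are lattices $L,L'$ at $a$ such that $L/\pi^nL$ and $L'/\pi^nL'$ are indecomposable for all $n$, and non-isomorphic for all large $n$.
\end{definition}

On the modules annihilated by a fixed power of $\mm$, a representation embedding $F$ is the tensor product with a finite dimensional bimodule which is projective on the relevant side~\cite[Proposition 1]{Bo}. So $F$ extends to an exact functor on representations over any commutative $\kk$-algebra, and it commutes with base change. In particular, it preserves families, lattices and branched points.

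\begin{proposition}\label{prop:family}
Let $\cM$ be a family of $\Lambda_{\Gamma'}$-modules. There is a rational function $\theta\in K^\times$ of degree at most one with the following properties.
\begin{enumerate}
\item If $a$ is branched, then $\nu_a(\theta)=\pm1$.
\item If $L$ is a lattice at $a$, then $H(L)$ has finite length, congruent to $\nu_a(\theta)$ modulo two.
\item Given an orientation $\epsilon$ of $\Gamma'$, one can choose $\theta$ so that, for all $a$ and $L$,
\[
\textstyle\sum_r\epsilon(r)\len H_r(L)=\nu_a(\theta).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:BR} over $K$, the module $\cM\otimes K$ is a direct sum of string modules and band modules $M(c,K[T]/(P))$, with $P$ monic and $P(0)\neq0$. After localising $O$, this decomposition is defined over $O$, and each $P(0)$ is a unit. The fibres are indecomposable and pairwise non-isomorphic, so there is only one summand and it is not a string. Thus
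\[
\cM\simeq M(c,O[T]/(P)).
\]
If $\epsilon$ is given, we invert $c$ if necessary, so that $\epsilon=1$ on its vertices. Put $m=\deg P$ and $\theta=P(0)$. When needed, we display the dependence on $\lambda$ by writing $P(\lambda,T)$.

For $a\in\Spec O$, the $\kk[T]$-module $Y=O[T]/(P,(\lambda-a)^2)$ is indecomposable. So $T$ has a single eigenvalue $\mu(a)$ on $Y$, and $Y/(T-\mu(a))Y$ has dimension one. This means that $P(a,T)=(T-\mu(a))^m$, and that $a$ is a simple zero of $P(\lambda,\mu(a))$. The map $a\mapsto\mu(a)$ is injective, as the fibres are non-isomorphic.

Clear denominators in $P$ to obtain $\widetilde P\in\kk[\lambda][T]$ with coprime coefficients. For all but finitely many $\mu\in\kk$, the polynomial $\widetilde P(\lambda,\mu)$ has degree $\deg_\lambda\widetilde P$, and all its zeros lie in $\Spec O$. By the above, it has at most one zero, which is simple. Hence $\deg_\lambda\widetilde P\leq1$, and $\theta$ has degree at most one.

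Two distinct roots of $P$ in $\overline K$ would remain distinct in almost all fibres. So $P$ has a single root $\rho$, and $\theta=\pm\rho^m$. Now fix $a\in\PP^1(\kk)$ and write $R=R_a$. We construct a lattice $L_0$ at $a$ which satisfies (2) and (3).

{\it Case 1:} $\nu_a(\theta)\geq0$. Then $\rho$ is integral over $R$, so $P\in R[T]$. Put $V=R[T]/(P)$ at each vertex of $c$. Let one direct letter $\gamma$ act by $T$, and the other letters by the identity. Then $H(L_0)=V/TV$ has length $\nu_a(\theta)$ and lies in the side $t(\gamma)$. This side is a vertex of $c$, so its sign is $+1$.

{\it Case 2:} $\nu_a(\theta)=-1$. Then $\rho^{-1}$ is integral. Put $V=R[T^{-1}]\subset K[T]/(P)$ at each vertex, and let one inverse letter $\gamma^{-1}$ act by $T^{-1}$. Then $H(L_0)$ has length one and lies in the side $t(\gamma)$. Now $\overline{t(\gamma)}$ is a vertex of $c$, so the sign of $t(\gamma)$ is $-1$.

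Any other lattice $L$ can be rescaled so that $\pi^eL_0\subset L\subset L_0$ for some $e$. The module $L_0/L$ is finite dimensional over $\kk$. Lemma~\ref{lem:ends} and the exact triangle for $L\subset L_0$ then give (2) and (3) for $L$.

To prove (1), suppose $\nu_a(\theta)=0$. Then $T$ is invertible on $V$, and $L_0=M(c,V)$. On $V/\pi^nV$, the operator $T$ has a single eigenvalue $\mu_0$, the value of $\rho$ at $a$. Multiplication by $\pi^e$ on $L_0/\pi^nL_0$ factors through $L/\pi^nL$. Applying $\Phi_c$, we obtain for $n>e$ a non-zero map from $\Phi_c(L/\pi^nL)$ to $V/\pi^nV$. If $L/\pi^nL$ is indecomposable, Theorem~\ref{thm:BR} and a comparison of dimensions give
\[
L/\pi^nL\simeq M\big(c,\kk[T]/(T-\mu_0)^{mn}\big).
\]
This does not depend on $L$, so $a$ is not branched.
\end{proof}

\begin{corollary}\label{cor:four}
The path algebra of the four subspace quiver does not embed in any special biserial algebra.
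\end{corollary}
\begin{proof}
By Proposition~\ref{prop:family}(1), a family over a special biserial algebra has at most two branched points. The lines spanned by $(1,0)$, $(0,1)$, $(1,1)$ and $(1,\lambda)$ give a family with three.

Indeed, at $0$ take the lattices $R_0\oplus R_0$ and $R_0\oplus\lambda R_0$, with the induced lines. In both, three of the lines are distinct modulo $\lambda$, so the reduction modulo $\lambda^n$ has endomorphism ring $\kk[\lambda]/(\lambda^n)$. The first and fourth subspaces of this reduction intersect for the first lattice, but not for the second. Permuting the lines, we see that $1$ and $\infty$ are branched too.
\end{proof}

\subsection{Reading a morphism from an embedding}

From now on in this section, $\Gamma$ is recurrent and $F\colon\md\Lambda_\Gamma\to\md\Lambda_{\Gamma'}$ is a representation embedding. For a string $w$ of $\Gamma$, we put $H_w=H(FM(w))$, and we identify $H_w$ with $H_{w^{-1}}$. Since $FM(w)$ is indecomposable, Lemma~\ref{lem:ends} gives
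\begin{equation}\label{eq:two}
\dim H_w\leq2.
\end{equation}

If $w_1\gamma w_2$ is a string with $\gamma$ direct, there is an exact sequence
\[
0\to M(w_2)\to M(w_1\gamma w_2)\to M(w_1)\to0.
\]
We denote its connecting map by $\delta(w_1,\gamma,w_2)\colon H_{w_1}\to H_{w_2}$. If $w_1\gamma w_2\gamma'w_3$ is a string with $\gamma$ and $\gamma'$ direct, then
\begin{equation}\label{eq:zero}
\delta(w_2,\gamma',w_3)\circ\delta(w_1,\gamma,w_2)=0,
\end{equation}
because $\delta(w_1,\gamma,w_2)$ factors through the natural map $H_{w_2\gamma'w_3}\to H_{w_2}$.

Fix a band $b$ as in Lemma~\ref{lem:recurrent}(3). Let $\cM$ be the family $M(b,\kk[\lambda^{\pm1}])$, with $T$ acting by $\lambda$, and let $\theta$ be the function attached to $F\cM$ by Proposition~\ref{prop:family}.

\begin{definition}
Let $\alpha$ be an arrow of $\Gamma$. An {\it $\alpha$-cut} is a string $u$ such that $u\alpha$ is a rotation of $b$ or of $b^{-1}$. We put $a(u)=0$ in the first case, and $a(u)=\infty$ in the second.
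\end{definition}

Every arrow $\alpha$ has a cut, which runs from $t(\alpha)$ to $\overline{s(\alpha)}$. An $\alpha$-cut $u$ gives a lattice $L_u$ of $\cM$ at $a(u)$: let the last letter of $u\alpha$ act by $\pi=\lambda^{\pm1}$, and the other letters by $1$. Then
\[
L_u/\pi^nL_u\simeq M\big((u\alpha)^{n-1}u\big).
\]
For $n\geq2$, different direct letters of $b$ give non-isomorphic modules, since $b$ is neither a proper power nor a rotation of $b^{-1}$. The same holds for $b^{-1}$. So both $0$ and $\infty$ are branched, and
\begin{equation}\label{eq:theta}
\nu_0(\theta)=-\nu_\infty(\theta)=\pm1.
\end{equation}

\begin{lemma}\label{lem:line}
Let $u$ be an $\alpha$-cut. Then $\dim H_u=2$, and the kernel and the image of $\delta(u,\alpha,u)$ are the same line $I_u$. This line lies in a single side $r(u)$, which is the target of an arrow of $\Gamma'$, and $H_u/I_u$ lies in the source of that arrow. If $\epsilon$ is an orientation of $\Gamma'$ and $\theta$ is chosen accordingly, then $\epsilon(r(u))=\nu_{a(u)}(\theta)$.
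\end{lemma}
\begin{proof}
By \eqref{eq:theta} and Proposition~\ref{prop:family}(2), the module $H(FL_u)$ has odd length, so it is non-zero. Consider the exact triangle
\[
H(FL_u)\xrightarrow{\ \pi\ }H(FL_u)\longrightarrow H_u\longrightarrow H(FL_u).
\]
The kernel and the cokernel of $\pi$ are both non-zero, so by \eqref{eq:two} both have dimension one. Thus $\dim H_u=2$, and $H(FL_u)$ is cyclic. In particular, it lies in a single side $r(u)$. Its image in $H_u$ is a line $I_u$, and the formula for the sign follows from Proposition~\ref{prop:family}(3).

The map $\delta(u,\alpha,u)$ is the connecting map for $L_u/\pi^2L_u$, so it is the composite $H_u\to H(FL_u)\to H_u$. Hence it kills $I_u$ and takes values in $I_u$. It is non-zero, as otherwise $\dim H_{u\alpha u}=4$. It therefore induces an isomorphism $H_u/I_u\to I_u$, which gives the remaining claims.
\end{proof}

\begin{lemma}\label{lem:compatible}
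Let $u$ be an $\alpha$-cut.
\begin{enumerate}
\item If $u'$ is another $\alpha$-cut, then $r(u')=r(u)$.
\item If $t(\alpha)=s(\beta)$ in $\Gamma$ and $v$ is a $\beta$-cut, then $r(u)^+$ is defined and equals $r(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $\delta(u,\alpha,u')$ is non-zero by \eqref{eq:two}. Applying \eqref{eq:zero} to $u\alpha u\alpha u'$ and to $u\alpha u'\alpha u'$, we see that it kills $I_u$ and takes values in $I_{u'}$. So it induces an isomorphism $H_u/I_u\to I_{u'}$. Hence $r(u')$ and $r(u)$ are both the successor of the side of $H_u/I_u$.

(2) Let $x=t(\alpha)=s(\beta)$. The strings $u$ and $v^{-1}$ both start at $x$, and the letters $\alpha$ and $\beta^{-1}$ both end there. So $w=v^{-1}\beta^{-1}u\,\alpha\,v^{-1}$ is a string, and there is an exact sequence
\[
0\to M(v)\oplus M(v)\to M(w)\to M(u)\to0.
\]
Its connecting map $H_u\to H_v\oplus H_v$ has components $\delta_1=\delta(u^{-1},\beta,v)$ and $\delta_2=\delta(u,\alpha,v^{-1})$. If its rank is $j$, then $\dim H_w=6-2j$. By \eqref{eq:two}, it is therefore injective.

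Applying \eqref{eq:zero} to $u\alpha u\alpha v^{-1}$ shows that $\delta_2$ kills $I_u$, and so $\delta_1$ does not. Applying \eqref{eq:zero} to $u^{-1}\beta v\beta v$ shows that $\delta_1$ takes values in $I_v$. Thus $\delta_1$ maps $I_u$ onto $I_v$, and $r(v)=r(u)^+$.
\end{proof}

\begin{theorem}\label{thm:necessary}
If $\Gamma$ is recurrent and $\Lambda_\Gamma\leq\Lambda_{\Gamma'}$, then there is an admissible morphism $\Gamma\to\Gamma'$.
\end{theorem}
\begin{proof}
For an arrow $\alpha$ of $\Gamma$, let $\phi(\alpha)$ be the arrow of $\Gamma'$ with target $r(u)$, where $u$ is any $\alpha$-cut. This is well defined by Lemmas~\ref{lem:line} and~\ref{lem:compatible}(1). The band $b$ passes through every vertex of $Q_\Gamma$, using both sides, so every side of $\Gamma$ is incident with an arrow. By Lemma~\ref{lem:compatible}(2), $\phi$ extends to a morphism of quivers.

Let $\epsilon$ be an orientation of $\Gamma'$, choose $\theta$ accordingly, and put $\eta=\nu_0(\theta)$. By Lemma~\ref{lem:line} and \eqref{eq:theta}, the sign $\epsilon\phi(t(\alpha))$ is $\eta$ if $\alpha$ occurs in $b$, and it is $-\eta$ if $\alpha^{-1}$ occurs in $b$. The sign $\epsilon\phi(s(\alpha))$ is the opposite one. So for every letter $x\to y$ of $b$, of either type, we have
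\[
\epsilon\phi(y)=\eta\qquad\text{and}\qquad\epsilon\phi(\bar x)=-\eta.
\]
Every vertex $x$ of $b$ is both the source and the target of a letter, so $\epsilon\phi(\bar x)=-\epsilon\phi(x)$. Since $b$ meets every pair $\{x,\bar x\}$, it follows that $\epsilon\circ\phi$ is an orientation.
\end{proof}

\section{The embedding order on tame algebras}\label{sec:order}

\subsection{Recurrent algebras}

\begin{definition}
A finite dimensional algebra is {\it recurrent} if it is of the form $\Lambda_\Gamma/J$, where $\Gamma$ is recurrent and one of the following holds:
\begin{itemize}
\item $J=0$;
\item $\Gamma$ is a union of cycles, and $\mm^n\subset J\subset\mm^3$ for some $n$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Let $A=\Lambda_\Gamma/J$ be a special biserial algebra, and let $B$ be a recurrent algebra with tile quiver $\Gamma'$. If there is an admissible morphism $\Gamma\to\Gamma'$, then $A\leq B$. The converse holds if $A$ is recurrent.
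\end{theorem}
\begin{proof}
A recurrent algebra $\Lambda_\Gamma/J$ is embedding equivalent to $\Lambda_\Gamma$. This is trivial if $J=0$. Otherwise, Proposition~\ref{prop:cube} gives $\Lambda_\Gamma\leq\Lambda_\Gamma/\mm^3\leq\Lambda_\Gamma/J\leq\Lambda_\Gamma$. Now apply Proposition~\ref{prop:sufficient} and Theorem~\ref{thm:necessary}.
\end{proof}

\begin{corollary}\label{cor:top}
Every special biserial algebra embeds in a given recurrent algebra $B$ if and only if the tile quiver of $B$ has a loop. This holds for $U=\kk\langle x,y\rangle/(x^2,y^2,xyx,yxy)$. In characteristic two, it also holds for the group algebra of every dihedral $2$-group of order at least eight.
\end{corollary}
\begin{proof}
If $\Gamma'$ has a loop, it has no orientation, and every quiver maps to it. The tile quiver $\Gamma$ consisting of two loops has $\Lambda_\Gamma=\kk\langle x,y\rangle/(x^2,y^2)$, so $U=\Lambda_\Gamma/\mm^3$ is recurrent. If $U\leq B$, then $\Gamma$ maps to $\Gamma'$, which therefore has a loop. Finally, for $n$ a power of two, the group algebra of the dihedral group of order $4n$ is $\Lambda_\Gamma/((xy)^n-(yx)^n)$, see~\cite{Ri1}. It is recurrent for $n\geq2$.
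\end{proof}

We refer to~\cite{Sch} for Brauer graph algebras. The {\it perimeter} of a face of a Brauer graph is its number of corners.

\begin{corollary}\label{cor:brauer}
Let $G$ and $G'$ be connected Brauer graphs in which valency times multiplicity is at least three at every vertex. Their algebras satisfy $A_G\leq A_{G'}$ if and only if both of the following hold.
\begin{enumerate}
\item The perimeter of each face of $G$ is a multiple of the perimeter of some face of $G'$.
\item If $G'$ is bipartite, then so is $G$.
\end{enumerate}
\end{corollary}
\begin{proof}
The arrows of $A_G$ are the corners of $G$. The quadratic relations are the products of consecutive corners of a face, and the other relations lie in $\mm^3$. So $A_G$ is recurrent, and its tile quiver has a cycle of length $n$ for each face of perimeter $n$.

Given an orientation $\epsilon$, the sign $\epsilon(t(\alpha))$ is constant on the corners $\alpha$ around a vertex of $G$, and it differs at the two ends of an edge. Conversely, a proper two-colouring of $G$ defines an orientation in this way.

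A cycle of length $n$ maps to one of length $n'$ exactly when $n'$ divides $n$. If both tile quivers are oriented, we can rotate the map on each cycle so that it preserves signs. The result now follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:poset}
For every countable partially ordered set $X$, there are gentle algebras $(A_x)_{x\in X}$, with radical cube zero, such that $A_x\leq A_y$ if and only if $x\leq y$.
\end{corollary}
\begin{proof}
Let $S$ be a finite non-empty set of odd integers greater than one. Take two cycles of each length in $S$, and pair off their sides so that the quiver $Q_\Gamma$ is connected. This gives a recurrent tile quiver.

We modify it as follows. For each pair $\{z,z'\}$ of sides, add two tiles, consisting of single arrows $\gamma$ and $\gamma'$. Now pair $z$ with $s(\gamma)$, $z'$ with $s(\gamma')$, and $t(\gamma)$ with $t(\gamma')$. This stretches each vertex of the walk quiver into a path $\gamma\gamma'^{-1}$ or $\gamma'\gamma^{-1}$, so the new tile quiver $\Gamma_S$ is still recurrent. It has no orientation.

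In $A_S=\Lambda_{\Gamma_S}$, every non-zero path of length two is an old arrow followed by a new one. So $\mm^3=0$, and $A_S$ is gentle. By Theorem~\ref{thm:main}, we have $A_S\leq A_{S'}$ if and only if every element of $S$ is a multiple of an element of $S'$.

This order on sets is universal by~\cite[Section 2]{FHLN}, and we recall the argument. Enumerate $X$ as $x_1,x_2,\ldots$, and take distinct odd primes $p_1,p_2,\ldots$. Put
\[
n_i=\prod_{j\leq i,\ x_j\geq x_i}p_j\qquad\text{and}\qquad S_i=\{n_j\mid j\leq i,\ x_j\leq x_i\}.
\]
Then $n_j$ divides $n_i$ if and only if $j\leq i$ and $x_i\leq x_j$. Suppose $x_i\leq x_l$ and $n_j\in S_i$. If $j\leq l$, then $n_j\in S_l$, and otherwise $n_j$ is a multiple of $n_l\in S_l$. Conversely, if $n_i$ is a multiple of some $n_j\in S_l$, then $x_i\leq x_j\leq x_l$. So we can take $A_{x_i}=A_{S_i}$.
\end{proof}

\subsection{There is no greatest tame algebra}

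By Corollary~\ref{cor:four}, the algebra $U$ is not a greatest tame algebra. We now use branched points to exclude all other candidates, with the following result in place of Theorem~\ref{thm:BR}.

\begin{theorem}\label{thm:CB}\cite[Section 5]{CB1}
Let $B$ be a tame algebra. There are rings $O_i=\kk[T,1/g_i]$ and $B$-$O_i$-bimodules $N_i$, free of finite rank over $O_i$ and finitely many of each rank, such that:
\begin{enumerate}
\item each functor $\Psi_i=N_i\otimes_{O_i}-$ preserves indecomposability and Auslander--Reiten sequences, and reflects isomorphism classes;
\item in each dimension, all but finitely many indecomposable $B$-modules are of the form $\Psi_i(O_i/(T-\mu)^m)$.
\end{enumerate}
\end{theorem}

The next lemma is a standard property of tubes.

\begin{lemma}\label{lem:tube}
Let $\Psi=\Psi_i$, and let $\cT$ be the category of finite dimensional $O_i$-modules supported at a point $\mu$. If $f$ is a non-zero morphism in $\cT$, then $\Psi f$ does not factor through a module $Y\in\md B$ without non-zero summands in $\Psi\cT$.
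\end{lemma}
\begin{proof}
We may assume that $f\colon V\to V'$ is a morphism between indecomposables. Let $0\to V'\xrightarrow{\iota}E\xrightarrow{\sigma}V'\to0$ be the Auslander--Reiten sequence. Every morphism to $\Psi V'$ in $\rad^{n+1}$ has the form $\Psi\sigma\circ g$ with $g\in\rad^n$. By induction on $n$, for all $V$ and $V'$ in $\cT$,
\[
\Hom(Y,\Psi V')\subset\rad^n\qquad\text{and}\qquad\Hom(\Psi V,\Psi V')\subset\Psi\Hom(V,V')+\rad^n.
\]
Since $\bigcap_n\rad^n=0$ in $\cT$, it is enough to show that $\Psi f\in\rad^n$ implies $f\in\rad^n$.

This is clear for $n=1$. If $\Psi f\in\rad^{n+1}$, write $f=\sigma f'$ and $\Psi f=\Psi\sigma\circ g$ with $g\in\rad^n$. Then $\Psi f'-g=\Psi\iota\circ h$ for some $h$, and $h\equiv\Psi h'$ modulo $\rad^n$ for some $h'$. So $\Psi(f'-\iota h')\in\rad^n$. By induction $f'-\iota h'\in\rad^n$, and hence $f=\sigma(f'-\iota h')\in\rad^{n+1}$.
\end{proof}

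Let $a_1,\ldots,a_4\in\kk$ be distinct. The {\it canonical algebra} $C(a_1,\ldots,a_4)$ has four paths $\alpha_j\beta_j$ of length two from a source to a sink. Its relations are $\sum_jc_j\alpha_j\beta_j=0$, whenever $\sum_jc_j=\sum_jc_ja_j=0$. It is tubular, and in particular tame~\cite{Ri2}.

\begin{theorem}\label{thm:notop}
Let $B$ be a tame algebra. The quadruples with $C(a_1,\ldots,a_4)\leq B$ have only countably many cross-ratios. In particular, if $\kk$ is uncountable, there is no greatest tame algebra.
\end{theorem}
\begin{proof}
Put a free module of rank one at each vertex, and let $\alpha_j$ act by $1$ and $\beta_j$ by $\lambda-a_j$. This defines a family over the complement of the points $a_j$. At $a_j$, we obtain a second lattice by exchanging the actions of $\alpha_j$ and $\beta_j$. Using two of the other paths, we see that the reductions of both lattices modulo $(\lambda-a_j)^n$ have endomorphism ring $\kk[\lambda]/(\lambda-a_j)^n$. The arrow $\alpha_j$ is invertible in only one of them. So all four points are branched.

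If $C(a_1,\ldots,a_4)\leq B$, we therefore obtain a family $\cM$ of $B$-modules which is branched at $a_1,\ldots,a_4$. By Theorem~\ref{thm:CB}, there are $i$ and $m$ such that the set
\[
Z=\{(a,\mu)\mid\cM/(\lambda-a)\cM\simeq\Psi_i(O_i/(T-\mu)^m)\}
\]
is infinite. Both coordinate projections are injective on $Z$.

In the variety of triples consisting of $a$, $\mu$ and such an isomorphism, choose an irreducible curve on which $(a,\mu)$ is not constant. Let $K'$ be its function field, and let $\lambda,\tau\in K'$ be the two coordinates. Then
\begin{equation}\label{eq:generic}
\cM\otimes K'\simeq\Psi_i\big(K'[T]/(T-\tau)^m\big).
\end{equation}
By the injectivity of the projections, $\kk(\lambda,\tau)$ is purely inseparable over both $\kk(\lambda)$ and $\kk(\tau)$. Hence $\tau=h(\lambda^\kappa)$ for a M\"obius transformation $h$. Here $\kappa=1$ in characteristic zero, and otherwise $\kappa$ is a power, possibly negative, of the characteristic.

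We claim that $\mu_j=h(a_j^\kappa)$ does not lie in $\Spec O_i$. Suppose it does. Let $R'$ be a valuation ring of $K'$ lying over $R_{a_j}$, and put $\pi=\lambda-a_j$. Then $V=R'[T]/(T-\tau)^m$ is an $O_i$-module, and $V/\pi^nV$ lies in the category $\cT$ of finite dimensional modules supported at $\mu_j$.

Let $L$ be a lattice of $\cM$ at $a_j$ with indecomposable reductions. By \eqref{eq:generic}, both $\Psi_iV$ and $L\otimes R'$ are $R'$-lattices in the same module. So there is an $e$ such that, for every $n$, multiplication by $\pi^e$ on $\Psi_i(V/\pi^nV)$ factors through $(L\otimes R')/\pi^n$. As a $B$-module, the latter is a finite direct sum of copies of $L/\pi^nL$. For $n>e$, Lemma~\ref{lem:tube} shows that $L/\pi^nL$ lies in $\Psi_i\cT$. But the indecomposables in $\Psi_i\cT$ are determined by their dimension. So $a_j$ is not branched, a contradiction.

Thus the $\kappa$-th power of the cross-ratio of $a_1,\ldots,a_4$ is the cross-ratio of four points of the finite set $\PP^1\setminus\Spec O_i$. There are only countably many choices for $i$ and $\kappa$, which finishes the proof.
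\end{proof}

\subsection{Examples}

We end by locating three familiar kinds of algebras in the order.

{\it The double Kronecker algebra.} Let $\Gamma$ have the two tiles $1\to2\to3$ and $\bar1\to\bar2\to\bar3$. The gentle algebra $\Lambda_\Gamma$ is non-domestic, that is, it has infinitely many bands. It embeds in every non-domestic gentle algebra $B$.

Indeed, the walk quiver of $B$ has a strongly connected component with more letters than vertices. Deleting the vertices and arrows which this component does not use, we obtain a recurrent quotient of $B$, with tile quiver $\Gamma'$, say. If $\Gamma'$ has an orientation, then by Lemma~\ref{lem:recurrent}(2) it has paths of length two with middle sides of either sign. So there is an admissible morphism $\Gamma\to\Gamma'$ in all cases. Thus the non-domestic gentle algebras have a least class.

{\it The Gelfand--Ponomarev algebras.} The algebras $\kk[x,y]/(xy,x^a,y^b)$ of~\cite{GeP}, with $a,b\geq3$, are recurrent. Their common tile quiver is a cycle of length two. So they are all embedding equivalent, and they lie strictly below $U$. In particular, the classification problem for dihedral $2$-groups is strictly harder, in this sense, than the one for pairs of mutually annihilating nilpotent matrices.

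{\it Jacobian algebras of surfaces.} Let $A$ be the gentle algebra of a triangulated unpunctured surface~\cite{ABCP} of negative Euler characteristic. Its tiles are $3$-cycles, single arrows and points, so its tile quiver maps to a $3$-cycle.

Repeatedly removing the leaves of the dual graph of the triangulation leaves a connected graph without leaves, which has a trivalent vertex. The non-backtracking walks on such a graph form a strongly connected quiver. So $A$ has a recurrent quotient with a $3$-cycle among its tiles, and by Theorem~\ref{thm:main} it is embedding equivalent to this quotient. All these algebras are therefore embedding equivalent, whatever the genus and the triangulation. Their class is incomparable with that of the Gelfand--Ponomarev algebras, since there is no morphism in either direction between cycles of lengths two and three.

\end{document}
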